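\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hl}{{\widehat{\lambda}}}
\newcommand{\hL}{{\widehat{\Lambda}}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Ranks of quaternionic abelian surfaces of discriminant $6$}
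\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the average Mordell--Weil rank is bounded in a universal family of abelian surfaces over a compact Shimura curve, namely the Prym surfaces of the curves $y^3=x^4+ax^2+b$ ordered by height. The study of this average was proposed by Laga and Shnidman. We show that it is at most $8/3$, that a positive proportion of the surfaces (more than $1\%$) have rank $0$, and that a positive proportion (more than $5\%$) have $2^\infty$-Selmer corank $1$.

Multiplication by $2$ on these surfaces is a product of two polarizations. We show that the Selmer group of each has average size $3$, by identifying its elements with orbits on a quadric in the space of pairs of binary cubic forms. We then compute the parities of the two Selmer ranks, and use Weyl's inequality to show that the two groups are often small simultaneously.

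We also bound the average rank in families of Jacobians of arbitrarily large dimension, including those of the curves $y^{2^k}=x^3+c$ and $y^{2^k}=f(x)$.
\end{abstract}

\section{Introduction}

The elliptic curves $y^2=x^3+Ax+B$ form the universal family over the simplest modular curve. Bhargava and Shankar \cite{BS1,BS2} proved that, when these curves are ordered by height, their average rank is bounded and a positive proportion of them have rank $0$.

Much less is known over compact Shimura curves, which parametrize abelian surfaces with quaternionic multiplication. In the first case, that of discriminant $6$, there is an equally simple equation. For $a,b\in\Q$, put $d=a^2-4b$. If $bd\neq0$, the plane quartic
\[
C_{a,b}\colon y^3=x^4+ax^2+b
\]
is smooth, and it is a double cover of the elliptic curve $E\colon y^3=u^2+au+b$. Let $P=P_{a,b}$ be the kernel of $\Jac(C_{a,b})\to E$. This is an abelian surface, and its geometric endomorphism ring contains a maximal order in the quaternion algebra of discriminant $6$. The moduli space of the curves $C_{a,b}$ is an open subset of a Shimura curve, and $P$ is geometrically simple outside finitely many geometric isomorphism classes. For these facts, see Laga and Shnidman \cite{LS}.

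Laga and Shnidman classified the torsion subgroups of the groups $P(\Q)$, giving an analogue of Mazur's theorem, and they proposed the study of the average rank \cite[\S1.5]{LS}. Earlier bounds for this average concern the twists of one fixed surface, and the twists of any one surface have density zero in the family. In this paper we treat the whole family, and prove the analogues of both theorems of Bhargava and Shankar.

\subsection{Main results}

Each curve $C_{a,b}$ over $\Q$ has a model with $a,b\in\Z$ that is \emph{minimal}, meaning that no prime $p$ satisfies both $p^6\mid a$ and $p^{12}\mid b$. The minimal pairs represent the isomorphism classes of marked bielliptic Picard curves \cite[\S2.3]{LS}. We order them by the height $H(a,b)=\max(|a|,|b|^{1/2})$. Let $\cF(T)$ be the set of minimal pairs with $bd\ne0$ and $H(a,b)\le T$, so that $\#\cF(T)\asymp T^3$. Upper bounds for averages always refer to the limsup.

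\begin{theorem}\label{thm:rank}
When ordered by height, the surfaces $P_{a,b}$ have average rank at most $8/3$, and the Jacobians $\Jac(C_{a,b})$ have average rank at most $4$.
\end{theorem}

\begin{theorem}\label{thm:zero}
A positive proportion of the surfaces $P_{a,b}$ have rank $0$, and a positive proportion have $2^\infty$-Selmer corank $1$.
\end{theorem}

Explicitly, we show that
\begin{align}
\liminf_{T\to\infty}\frac{\#\{(a,b)\in\cF(T):\Sel_2(P_{a,b})=0\}}{\#\cF(T)}&\ge\frac{22}{2187},\label{eq:zero}\\
\liminf_{T\to\infty}\frac{\#\{(a,b)\in\cF(T):\corank\Sel_{2^\infty}(P_{a,b})=1\}}{\#\cF(T)}&\ge\frac{110}{2187}.\label{eq:one}
\end{align}
The surfaces counted in \eqref{eq:one} have rank $1$ if their Tate--Shafarevich groups are finite. We do not prove this finiteness, and we do not expect any of these constants to be sharp.

Both theorems come from a descent along the natural polarization $\lambda\colon P\to\hP$, which has degree $4$, and the polarization $\hl\colon\hP\to P$ satisfying $\hl\lambda=2$.

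\begin{theorem}\label{thm:avg}
When the surfaces $P_{a,b}$ are ordered by height, each of the groups $\Sel_\lambda(P)$ and $\Sel_\hl(\hP)$ has average size $3$.
\end{theorem}

This is the average that occurs in the model of Poonen and Rains \cite{PR}. To obtain surfaces of rank $0$, however, we need the two groups to vanish together. Put $\alpha_0=1/3$ and $\alpha_1=5/6$.

\begin{theorem}\label{thm:joint}
Let $e,\hat e\in\{0,1\}$. The surfaces with $\dim_{\F_2}\Sel_\lambda(P)=e$ and $\dim_{\F_2}\Sel_\hl(\hP)=\hat e$ have lower density at least $\frac{22}{243}\alpha_e\alpha_{\hat e}$.
\end{theorem}

To our knowledge, Theorem~\ref{thm:rank} is the first bound for the average rank in a universal family over a compact Shimura curve. The closest earlier result is due to Alp\"oge, Bhargava and Shnidman \cite[Thm.~1.14]{ABS}. For the cubic twists of a fixed $P$, they showed that the $\lambda$-Selmer group has average size $3$ and that the average rank is at most $3$. Sextic twists of certain surfaces $P$ were treated by Shnidman and Weiss \cite{SW}. For recent work on quadratic twists of abelian varieties, see \cite{BFM,KS}. Laga \cite{La} bounded the average rank in a four-parameter family of Prym surfaces. Our family is cut out of his by two equations, so his theorem gives no information about it.

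\subsection{Higher-dimensional examples}

The part of our argument that gives boundedness extends to towers of double covers. Below, singular curves are omitted from the averages.

\begin{theorem}\label{thm:higher}
Fix a composition $h=q_1\circ\cdots\circ q_k$ of monic quadratic polynomials over $\Z$.
\begin{enumerate}
\item[\rm(a)] The Jacobians of the curves $h(y)=x^3+c$, with $c\in\Z$ ordered by $|c|$, have bounded average rank.
\item[\rm(b)] Fix an odd $n\ge3$. The Jacobians of the curves $h(y)=x^n+c_2x^{n-2}+\cdots+c_n$, with $c_i\in\Z$ ordered by $\max|c_i|^{1/i}$, have bounded average rank.
\end{enumerate}
\end{theorem}

For $h=y^{2^k}$, these are the Catalan curves $y^{2^k}=x^3+c$ and the superelliptic curves $y^{2^k}=f(x)$. The case $h=y^2$ of (b) is the theorem of Bhargava and Gross \cite{BG}, on which the general case relies.

\section{Sketch of the proofs of Theorems~\ref{thm:rank}--\ref{thm:joint}}

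\subsubsection*{1. Reduction to two one-parameter problems}

The Galois module $P[\lambda]$ depends only on $d$, and $\hP[\hl]$ depends only on $b$. Each is the $2$-torsion of a cubic twist of the Fermat cubic. The local conditions that define $\Sel_\lambda(P)$ do depend on $b$, and $P$ has bad reduction at most primes dividing $b$. If each such prime changed the local condition, we would lose an unbounded factor. We show in Section~\ref{sec:local} that a prime $p\ge5$ can change it only when $p^3\mid b$ or $p^3\mid d$.

\subsubsection*{2. The average size of each Selmer group}

Elements of $2$-Selmer groups of cubic twists correspond to orbits on an invariant quadric. These orbits were counted by Alp\"oge, Bhargava and Shnidman \cite{ABS}, who extended work of Ruth \cite{Ru}. The main term depends on the local conditions only through their sizes, so the count applies to our groups as well (Section~\ref{sec:count}). The idea of using one parametrization for different families with the same Galois module appears, for twist families, in \cite{SW} and \cite{ABS}. A uniformity estimate for large cube divisors of $b$ and $d$ then gives Theorem~\ref{thm:avg} (Section~\ref{sec:avg}).

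\subsubsection*{3. Parities}

We compare each Selmer rank modulo $2$ with the root number of a cubic twist. Outside a small set, the two parities are determined by signs and congruences, and a computation at $3$ shows that all four combinations occur (Section~\ref{sec:parity}). As in \cite{ABS}, an average of $3$ over groups of even dimension forces at least one third of them to vanish.

\subsubsection*{4. Simultaneous vanishing}

Two sets of density $1/3$ may be disjoint. Here, however, one set is defined by a condition on $b$ and the other by a condition on $a^2-4b$, and the density bound holds in every arithmetic progression. A smoothing argument, familiar from work on S\'ark\"ozy's theorem on square differences \cite{Sa}, shows that the two lower bounds multiply (Section~\ref{sec:ranks}).

\section{Prym surfaces and the $2$-torsion of cubic twists}\label{sec:local}

\subsection{The Galois modules}

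Let $F$ be a field of characteristic $0$. For $n\in F^\times$, let $E_n$ be the curve $y^2=x^3+16n^2$, which is $3$-isogenous to $x^3+y^3=n$. Put $M_n=E_n[2]$. The nonzero elements of $M_n$ are the points $(-\rho^2,0)$ with $\rho^3=4n$. The theta group of $\mathcal O_{E_n}(2\infty)$ gives an obstruction map
\[
q_n\colon H^1(F,M_n)\to\mathrm{Br}(F).
\]
For $F=\Q_p$, this is a quadratic form whose bilinear form is the Tate pairing \cite[\S4]{PR}. A subspace is \emph{Lagrangian} if $q_n$ vanishes on it and it is its own orthogonal complement. All Lagrangians have the same size, and the Kummer image $K_p(n)$ of $E_n(\Q_p)$ is one of them.

Complex conjugation acts on $M_n$ as a transposition, so $H^1(\R,M_n)=0$ and we may ignore the real place. The local Euler characteristic formula gives
\[
\#H^1(\Q_p,M_n)=|2|_p^{-2}\,\#M_n(\Q_p)^2\le16.
\]
In particular,
\begin{equation}\label{eq:vanish}
H^1(\Q_p,M_n)=0\quad\text{if $p$ is odd and $4n\notin\Q_p^{\times3}$.}
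\end{equation}
For $p\ge5$, either \eqref{eq:vanish} applies or $E_n$ has good reduction. Thus $K_p(n)$ is always the unramified subgroup when $p\ge5$.

If $n'/n\in1+p^2\Z_p$, we identify $E_{n'}$ with $E_n$ over $\Q_p$ using the cube root of $n'/n$ in $1+p\Z_p$.

\begin{proposition}\label{prop:modules}
Let $a,b\in F$ with $bd\ne0$. Then $(\hP,\hl)$ is the polarized Prym surface attached to $(8a,16d)$. There are isomorphisms
\[
P[\lambda]\simeq M_{4d},\qquad \hP[\hl]\simeq M_{2b},
\]
and for $F=\Q_p$ they carry the Kummer images for $\lambda$ and $\hl$ to Lagrangians.
\end{proposition}

\begin{proof}
The first statement is bigonal duality; see \cite[Thm.~3.14]{La} and \cite[\S2]{LS}. By \cite[\S2.5]{LS}, pullback identifies $E[2]$ with $P[\lambda]$. The nonzero points of $E[2]$ are given by $u=-a/2$ and $y^3=-d/4$, so $\rho=-4y$ identifies $E[2]$ with $M_{4d}$. Passing to $(8a,16d)$ replaces $4d$ by $1024b=8^3\cdot2b$, which gives the second isomorphism.

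The polarization $\lambda$ comes from the restriction of the theta divisor $\{D-2\infty\}\subset\Jac(C_{a,b})$. This divisor is $\mu_3$-stable, and it is symmetric because $4\infty$ is canonical. The $\mu_3$-action on $P$ has isolated fixed points because $C_{a,b}/\mu_3=\mathbb P^1$. Under these hypotheses, the proof of \cite[Thm.~3.8]{ABS} lifts $P[\lambda]\simeq M_{4d}$ to an isomorphism of theta groups. The two obstruction maps therefore agree, and the Kummer image is Lagrangian by \cite[\S4]{PR}. The same applies to $\hl$.
\end{proof}

We write $\Lambda_p(a,b)\subset H^1(\Q_p,M_{4d})$ and $\hL_p(a,b)\subset H^1(\Q_p,M_{2b})$ for these Kummer images.

\subsection{The local conditions}

\begin{lemma}\label{lem:constant}
The subspaces $\Lambda_p(a,b)$ and $\hL_p(a,b)$ are locally constant on $\{(a,b)\in\Q_p^2:bd\ne0\}$.
\end{lemma}

\begin{proof}
Over the locus $bd\ne0$, the map $\lambda$ is a finite \'etale isogeny of abelian schemes. Represent each class in $\Lambda_p(a_0,b_0)$ by a point of $\hP_{a_0,b_0}(\Q_p)$. By smoothness, this point extends to an analytic section near $(a_0,b_0)$. By Krasner's lemma, the fibre of $\lambda$ over the section is a locally constant torsor. Hence $\Lambda_p(a,b)\supset\Lambda_p(a_0,b_0)$ for nearby $(a,b)$, and equality holds because both are Lagrangian. The same argument applies to $\hl$.
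\end{proof}

Let $I$ be the inertia group at $p$, and let $V(A)$ be the rational $2$-adic Tate module of an abelian variety $A$. The next two lemmas are standard.

\begin{lemma}\label{lem:unram}
Let $p$ be odd, and let $A/\Q_p$ satisfy $\dim V(A)^I\ge\dim A[2]^I$. If $\varphi$ is an isogeny with kernel in $A[2]$, then its Kummer image contains all unramified classes in $H^1(\Q_p,A[\varphi])$. For $\varphi=2$, the two subgroups are equal.
\end{lemma}

\begin{proof}
The group $D=A[2^\infty]^I$ has corank $\dim V(A)^I$, and $D[2]=A[2]^I$. The hypothesis thus says that $D$ is divisible. The endomorphism $\mathrm{Frob}-1$ of $D$ has finite kernel, so it is surjective and $H^1(\F_p,D)=0$. Hence unramified classes die in $H^1(\Q_p,A)$. For $\varphi=2$, both subgroups have order $\#A(\Q_p)[2]$.
\end{proof}

\begin{lemma}\label{lem:inertia}
Let $p$ be odd, and let $h,f$ be monic polynomials over $\Z_p$ of coprime degrees. Suppose that $Z\colon h(y)=f(x)$ is smooth of genus $g$ over $\Q_p$. Suppose also that the singularities of its affine reduction over $\overline\F_p$ have the form $u^{i_s}=w^{j_s}$ with $p\nmid i_sj_s$. Then
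\[
\dim V(\Jac Z)^I\ge2g-\sum_s(i_s-1)(j_s-1).
\]
\end{lemma}

\begin{proof}
Adding one smooth section at infinity gives a flat projective model over $\Z_p$ with geometrically integral fibres. Its $\Pic^0$ is a smooth separated group scheme \cite[\S\S8.2, 8.4]{BLR}. By \cite[\S9.2]{BLR}, the $2$-adic Tate module of the special fibre has rank $2g-\sum_s(2\delta_s-r_s+1)$, where $\delta_s$ is the delta invariant and $r_s$ is the number of branches. Here $2\delta_s-r_s+1=(i_s-1)(j_s-1)$. By Hensel's lemma, the $2$-power torsion of the special fibre lifts injectively to $\Jac(Z)(\Q_p^{\rm ur})$.
\end{proof}

\begin{proposition}\label{prop:unram}
If $p\ge5$, $p^3\nmid b$ and $p^3\nmid d$, where $a,b\in\Z_p$, then $\Lambda_p(a,b)=K_p(4d)$ and $\hL_p(a,b)=K_p(2b)$.
\end{proposition}

\begin{proof}
The hypothesis is preserved by $(a,b)\mapsto(8a,16d)$, so it suffices to treat $\Lambda_p$. If $p\mid d$, the ambient group vanishes by \eqref{eq:vanish}. Otherwise, since both subspaces are Lagrangian, we need only check the hypothesis of Lemma~\ref{lem:unram} for $P$. If $p\nmid bd$, then $P$ has good reduction and this is clear.

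Suppose that $p\mid b$ and $p\nmid d$. The quotient $P[2]/P[\lambda]\simeq M_{2b}$ has no inertia invariants, because $v_p(b)\in\{1,2\}$. Hence $\dim P[2]^I\le2$. The reduction $y^3=x^2(x^2+a)$ has one singularity, an ordinary cusp, so Lemma~\ref{lem:inertia} gives $\dim V(\Jac C_{a,b})^I\ge4$. Since $\Jac(C_{a,b})$ is isogenous to $P\times E$, we obtain $\dim V(P)^I\ge2$.
\end{proof}

\section{The average size of a Selmer group with prescribed local conditions}\label{sec:count}

Let $\Sigma$ be a residue class of integers, and let $n_0\in\Sigma$ be nonzero. Let $S$ be a finite set of primes containing $2$ and $3$, such that $n/n_0\in1+p^2\Z_p$ for all $n\in\Sigma$ and $p\in S$. A \emph{local structure} $\Lambda$ on $\Sigma$ is a choice of a Lagrangian $\Lambda_p\subset H^1(\Q_p,M_{n_0})$ for each $p\in S$. For $n\in\Sigma$, let $\Sel_\Lambda(n)\subset H^1(\Q,M_n)$ be the group of classes that lie in $\Lambda_p$ for $p\in S$ and in $K_p(n)$ for $p\notin S$. A local structure on $\Sigma$ restricts to any smaller residue class.

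\begin{theorem}\label{thm:count}
As $X\to\infty$, we have, uniformly for intervals $J\subset[-X,X]$,
\[
\sum_{n\in\Sigma\cap J}\bigl(\#\Sel_\Lambda(n)-3\bigr)=o(X).
\]
\end{theorem}

We first state the results of \cite{ABS} that we use. The group $G=\mathrm{SL}_2^2/\mu_2$ acts on the space of pairs of integer-matrix binary cubic forms, with invariants $A_1$ and $A_3$ of degrees $2$ and $6$. Let $Y$ be the quadric $A_1=0$, with its invariant measure $dy$.

\begin{enumerate}
\item[(i)] The $G(F)$-orbits on $Y(F)$ with $A_3=n$ correspond functorially to the zeros of $q_n$, and they have stabilizer $M_n$. The nonzero classes correspond to the irreducible orbits. This is \cite[Thm.~3.1, Cor.~3.2]{ABS}, and is based on work of Bhargava and Ho \cite{BH}.

\item[(ii)] For $p\ge5$ and nonzero $n\in\Z_p$, every class in $K_p(n)$ has a representative in $Y(\Z_p)$. For any fixed $p$, all orbits have such representatives once $v_p(n)$ is large enough \cite[Thm.~3.15 and the proof of Thm.~3.19]{ABS}.

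\item[(iii)] Let $\phi=\prod_p\phi_p$, where each $\phi_p\colon Y(\Z_p)\to[0,1]$ is $G(\Z_p)$-invariant and locally constant outside a closed null set. Assume that, for all large $p$, we have $\phi_p(y)=1$ whenever $p^2\nmid A_3(y)$. Then the $\phi$-weighted number of irreducible $G(\Z)$-orbits with $0<\pm A_3<X$ is
\[
c\,X\prod_p\int_{Y(\Z_p)}\phi_p(y)\,dy+o(X),
\]
where $c$ depends neither on $\phi$ nor on the sign \cite[Thm.~4.1]{ABS}.

\item[(iv)] The average of $\#\Sel_2(E_n)$ over any residue class, ordered by $|n|$, is $3$ \cite[Thm.~1.4]{ABS}.
\end{enumerate}

In \cite{ABS}, statement (iii) is given for the two signs together. In its proof, the two signs enter through a cutoff function $\beta$ that is a sum of two bumps, one at each of the points $v_\pm$ with $A_3=\pm1$ \cite[\S4.1.2]{ABS}. Keeping one bump counts one sign and halves the real volume. The estimates for the cusp, for reducible points and for the sieve are upper bounds, so they remain valid. This gives the form stated above.

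\begin{proof}[Proof of Theorem~\ref{thm:count}]
We follow the proof of \cite[Thm.~5.3]{ABS}, changing the weights at the primes in $S$. For $p\notin S$, write $\Lambda_p=K_p(n)$. A class in $\Sel_\Lambda(n)$ is a zero of $q_n$ everywhere locally, and hence globally. Let $N$ be a high power of $\prod_{p\in S}p$, and identify $M_n$ with $M_{N^3n}$. By (ii), every class in $\Lambda_p$ has a representative in $Y(\Z_p)$ with $A_3=N^3n$.

For $y\in Y(\Z_p)$ with $A_3(y)\ne0$, put
\[
m_p(y)=\sum_{y'}\frac{\#\Stab_{G(\Q_p)}(y)}{\#\Stab_{G(\Z_p)}(y')},
\]
where $y'$ runs over the $G(\Z_p)$-orbits in $G(\Q_p)y\cap Y(\Z_p)$. Let $\Sigma_p$ be the closure of $\Sigma$ in $\Z_p$. Set $\phi_p(y)=1/m_p(y)$ if $A_3(y)\in N^3\Sigma_p$ and the class of $y$ lies in $\Lambda_p$, and set $\phi_p(y)=0$ otherwise. For $p\notin S$ these are the weights used in \cite{ABS} for $\Sel_2(E_n)$, and for $p\in S$ they are locally constant. So (iii) applies.

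Since $G$ has class number $1$, the weighted count assigns to each rational orbit the reciprocal of the order of its stabilizer. The stabilizer is trivial unless $4n$ is a cube. There are $O(X^{1/3})$ such $n$ with $|n|<X$, and their Selmer groups have bounded size. Therefore
\[
\sum_{n\in\Sigma,\ 0<\pm n<X}\bigl(\#\Sel_\Lambda(n)-1\bigr)=cN^3X\prod_p\int_{Y(\Z_p)}\phi_p(y)\,dy+o(X).
\]
The change of variables in \cite[Prop.~4.10]{ABS} gives
\[
\int_{Y(\Z_p)}\phi_p(y)\,dy=c_p\int_{\Sigma_p}\frac{\#\Lambda_p}{\#M_n(\Q_p)}\,dn,
\]
where $c_p$ depends only on $p$ and $N$. All Lagrangians have the same size, so the main term is independent of $\Lambda$ and of the sign. Taking $\Lambda_p=K_p(n_0)$ for $p\in S$ and using (iv), we see that the average of $\#\Sel_\Lambda(n)$ is $3$ for each sign. The statement for intervals follows by subtraction.
\end{proof}

\section{The average size of the $\lambda$-Selmer group in the universal family}\label{sec:avg}

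\subsection{A uniformity estimate}

Let $z\ge3$. We call a pair $(a,b)\in\Z^2$ with $bd\ne0$ \emph{regular} if neither $b$ nor $d$ is divisible by the cube of an integer greater than $z$, and \emph{irregular} otherwise.

Consider the subgroups of $H^1(\Q,M_{4d})$ obtained by imposing, at each prime $p$, either $\Lambda_p(a,b)$ or $K_p(4d)$. Let $B(a,b)$ be the largest of their sizes. Define $\widehat B(a,b)$ in the same way for $M_{2b}$.

\begin{proposition}\label{prop:unif}
The sum of $B(a,b)+\widehat B(a,b)$ over the irregular pairs of height at most $T$ is $O(T^3z^{-1/3})$, with an absolute implied constant. In particular, the number of such pairs is $O(T^3z^{-1/3})$.
\end{proposition}

\begin{proof}
Let $j^3$ and $k^3$ be the largest cubes dividing $d$ and $b$, respectively, and let $\omega$ count distinct prime factors. By Proposition~\ref{prop:unram}, the two local conditions agree at all $p\nmid6jk$. Hence
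\[
B(a,b)\ll16^{\omega(j)+\omega(k)}\,\#\Sel_2(E_{4d}).
\]
Fix $d$ and $k$. Then $a$ determines $b$, and $a^2\equiv d\pmod{k^3}$. For each $p\mid k$, two solutions of this congruence agree up to sign modulo $p^{\lceil3v_p(k)/2\rceil}$. Since $k^3\ll T^2$, the number of possible $a$ is at most
\[
2^{\omega(k)}(2Tk^{-3/2}+1)\ll2^{\omega(k)}Tk^{-3/2}.
\]
The curve $E_{4d}$ depends only on $d/j^3$, and $|d|\le5T^2$. So (iv) shows that, for fixed $j$, the sum of $\#\Sel_2(E_{4d})$ over $d$ is $O(T^2j^{-3})$. The sum of $B(a,b)$ is therefore
\[
\ll T^3\sum_{\max(j,k)>z}\frac{16^{\omega(j)}\,32^{\omega(k)}}{j^3k^{3/2}}\ll T^3z^{-1/3}.
\]
For $\widehat B$, we fix $b$ and $j$ instead, and use the congruence $a^2\equiv4b\pmod{j^3}$.
\end{proof}

\subsection{Decomposition into cells}

Put $R=3\log_2z+2$. Regular pairs satisfy $v_p(b),v_p(d)\le R$ for all $p$, and these inequalities define a compact open subset $\Omega_p\subset\Z_p^2$. By Lemma~\ref{lem:constant}, we may choose an integer $N\ge R+12$ such that, for every $p\le z$, both $\Lambda_p$ and $\hL_p$ are constant on each residue class modulo $p^N$ in $\Omega_p$. Put $m=\prod_{p\le z}p^N$.

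A \emph{cell} $\cC$ is a set of pairs $(a,b)\in\Z^2$ defined by the following choices:
\begin{itemize}
\item for each $p\le z$, a residue class modulo $p^N$ in $\Omega_p$ whose elements are minimal at $p$;
\item one of the three possible combinations of signs for $b$ and $d$.
\end{itemize}
Let $\cC(T)$ be the set of its elements of height at most $T$. There are finitely many cells, and they are disjoint. A regular pair lies in a cell if and only if it is minimal. Thus
\begin{equation}\label{eq:cells}
\sum_\cC\#\cC(T)=\#\cF(T)+O(T^3z^{-1/3}).
\end{equation}

Let $(a_0,b_0)\in\cC$, put $d_0=a_0^2-4b_0$, and let $S=\{p\le z\}$. The subspaces $\Lambda_p(a_0,b_0)$ define a local structure $\Lambda$ on $4d_0+4m\Z$. The subspaces $\hL_p(a_0,b_0)$ define a local structure $\hL$ on $2b_0+2m\Z$. By Proposition~\ref{prop:unram}, every regular pair in $\cC$ satisfies
\begin{equation}\label{eq:same}
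\Sel_\lambda(P)=\Sel_\Lambda(4d),\qquad\Sel_\hl(\hP)=\Sel_\hL(2b).
\end{equation}

From now on, we let $T\to\infty$ with $z$ fixed, and then let $z\to\infty$. The terms $o(\cdot)$ may depend on $z$, but the implied constants in $O(\cdot)$ do not.

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Fix a cell and a value of $a$. As $(a,b)$ runs over $\cC(T)$, the integer $4d$ runs over the intersection of a residue class modulo $16m$ with an interval in $[-20T^2,20T^2]$. Applying Theorem~\ref{thm:count} and summing over $a$, we obtain
\begin{equation}\label{eq:cellavg}
\sum_{(a,b)\in\cC(T)}\#\Sel_\Lambda(4d)=3\,\#\cC(T)+o(T^3).
\end{equation}
Both $\#\Sel_\lambda(P)$ and $\#\Sel_\Lambda(4d)$ are at most $B(a,b)$. So Proposition~\ref{prop:unif}, \eqref{eq:cells} and \eqref{eq:same} give
\[
\sum_{(a,b)\in\cF(T)}\#\Sel_\lambda(P)=3\,\#\cF(T)+O(T^3z^{-1/3})+o(T^3).
\]
This proves the theorem for $\lambda$. For $\hl$, we use $2b$ in place of $4d$.
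\end{proof}

\section{Every pair of Selmer parities occurs with positive density}\label{sec:parity}

Let $\chi$ be the nontrivial character modulo $3$. By Birch and Stephens \cite{BSt} (see also \cite{ZK}), the root number of $E_n$ is
\[
w(E_n)=-w_3(n)\prod_{p\ne3,\ 3\nmid v_p(n)}\chi(p).
\]
Here $w_3(n)=-1$ if the cubefree part of $n$ is $\pm1$ or $\pm3$ modulo $9$, and $w_3(n)=1$ otherwise. Put $\eta_3(n)=\chi(n/3^{v_3(n)})\,w_3(n)$. For $p\ne3$, put
\[
\eta_p(n)=\begin{cases}\chi(p)^{v_p(n)+1}&\text{if }3\nmid v_p(n),\\ \chi(p)^{v_p(n)}&\text{if }3\mid v_p(n).\end{cases}
\]
Then $w(E_n)=-\sgn(n)\prod_p\eta_p(n)$, and $\eta_p(n)=1$ whenever $p\ne3$ and $p^2\nmid n$.

If $4n$ is not a cube, then $E_n(\Q)[2]=0$, and Monsky's theorem \cite{Mo} gives $w(E_n)=(-1)^{\dim\Sel_2(E_n)}$. Klagsbrun, Mazur and Rubin \cite[Thm.~3.9]{KMR} showed that replacing one Lagrangian local condition by another changes the Selmer rank, modulo $2$, by the codimension of their intersection in either. So, for any local structure $\Lambda$ and any such $n\in\Sigma$,
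\begin{equation}\label{eq:parity}
(-1)^{\dim\Sel_\Lambda(n)}=-\sgn(n)\prod_p\eta_p(n)\prod_{p\in S}(-1)^{\dim\Lambda_p/(\Lambda_p\cap K_p(n))}.
\end{equation}
The factors at $p\in S$ are constant on $\Sigma$.

Call a nonzero integer $n$ \emph{exceptional} if $4n$ is a cube or if $p^2\mid n$ for some $p>z$. By fixing $a$ and counting $b$, we see that
\begin{equation}\label{eq:exc}
\#\{(a,b):H(a,b)\le T,\ \text{$4d$ or $2b$ is exceptional}\}\ll T^3/z+T^{5/3}.
\end{equation}
By \eqref{eq:parity}, each cell has a \emph{type} $(e,\hat e)\in\{0,1\}^2$ with the following property. We have $\dim\Sel_\Lambda(n)\equiv e\pmod2$ for all unexceptional $n\in4d_0+4m\Z$ with the sign of $d_0$, and $\dim\Sel_\hL(n)\equiv\hat e\pmod2$ for all unexceptional $n\in2b_0+2m\Z$ with the sign of $b_0$.

\begin{proposition}\label{prop:types}
The cells of any given type contain a proportion of at least $22/243+o(1)$ of $\bigcup_\cC\cC(T)$.
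\end{proposition}

\begin{proof}
Define subsets of $\Z_3$ by
\[
U_+=\{n\equiv4,6,8\bmod9\}\cup\{n\equiv9\bmod27\},\qquad U_-=-U_+.
\]
For $n\in U_\pm$ we have $\eta_3(n)=\pm1$, and $H^1(\Q_3,M_n)=0$ by \eqref{eq:vanish}. So the prime $3$ contributes exactly $\pm1$ to \eqref{eq:parity}. The class of a cell at $3$ can be chosen independently of its signs and of its other classes. Put $n=4d$ and $n'=2b$. It thus suffices to show that, for any two signs $\sigma$ and $\tau$, the set of $(a,b)\in\Z_3^2$ with $(n,n')\in U_\sigma\times U_\tau$ has measure at least $22/243$. (This set is a union of classes that are permitted in a cell.)

We have $n-n'\equiv4a^2\pmod9$. Each of $n$ and $n'$ is uniformly distributed and independent of $a$. The residue of $4a^2$ modulo $9$ is $0$ with probability $1/3$, and it is each of $1,4,7$ with probability $2/9$.

If $\sigma=\tau$, the pairs with $3\mid a$ and $9\nmid n'$ already have measure $1/9$. If $(\sigma,\tau)=(+,-)$, the residues $(n,n')\equiv(4,3),(6,5),(8,1)\pmod9$ have measure $2/81$ each. The two cases
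\[
n\equiv9\bmod27,\quad n'\equiv5\bmod9\qquad\text{and}\qquad n\equiv4\bmod9,\quad n'\equiv18\bmod27
\]
have measure $2/243$ each. The total is $22/243$. If $(\sigma,\tau)=(-,+)$, we obtain the same total from the residues $(1,6),(3,8),(5,4)$ and the two cases
\[
n\equiv18\bmod27,\quad n'\equiv8\bmod9\qquad\text{and}\qquad n\equiv1\bmod9,\quad n'\equiv9\bmod27.\qedhere
\]
\end{proof}

\section{Surfaces having rank $0$ and Selmer corank $1$}\label{sec:ranks}

The next lemma lets us multiply density bounds for $b$ and for $a^2-4b$.

\begin{lemma}\label{lem:weyl}
For each $T$, let $f_T\colon\Z\to[0,2]$ and $g_T\colon\Z\to[-2,2]$ be supported on $[-5T^2,5T^2]$. Suppose that, for every fixed $W\ge1$, we have $\sum_{n\in J}g_T(n)\ge-o(T^2)$ uniformly over finite arithmetic progressions $J$ with common difference $W$. Then, for fixed $a_0$ and $m$,
\[
\sum_{\substack{|a|\le T\\a\equiv a_0\bmod m}}\ \sum_bf_T(b)\,g_T(a^2-4b)\ge-o(T^3).
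\]
\end{lemma}

\begin{proof}
We drop the subscript $T$. Fix $\delta>0$, and put $\Theta(\theta)=\sum_ae^{2\pi i\theta a^2}$, with $a$ as in the statement. By Weyl's inequality, in the form \cite[Prop.~4.3]{GT}, there is an integer $Q=Q(\delta,m)$ with the following property for large $T$: if $|\Theta(\theta)|\ge\delta T$, then $\|q\theta\|\le Q/T^2$ for some $1\le q\le Q$. Here $\|\cdot\|$ is the distance to the nearest integer. Put $W=Q!$ and $L=\lfloor\delta T^2/(WQ)\rfloor$, and define
\[
g^\flat(n)=\frac1L\sum_{r=1}^Lg(n+Wr),\qquad\kappa(\theta)=\frac1L\sum_{r=1}^Le^{2\pi iWr\theta}.
\]
By hypothesis, $g^\flat\ge-o(1)$ uniformly. Since $f\ge0$, the conclusion holds with $g^\flat$ in place of $g$.

With the notation $\widehat g(\theta)=\sum_ng(n)e^{-2\pi in\theta}$, the difference between the two sums is
\[
\int_0^1\Theta(\theta)\,(1-\kappa(\theta))\,\widehat f(4\theta)\,\widehat g(\theta)\,d\theta.
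\]
If $|\Theta(\theta)|\ge\delta T$, then $\|W\theta\|\le WQ/T^2$, and so $|1-\kappa(\theta)|\le2\pi\delta$. Hence $\Theta(\theta)(1-\kappa(\theta))=O(\delta T)$ for every $\theta$. By Cauchy--Schwarz and Parseval, the integral is $O(\delta T^3)$. Since $\delta$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Let $\cC$ be a cell of type $(e,\hat e)$. For $n\in4d_0+4m\Z$ with the sign of $d_0$, define
\[
\psi(n)=\begin{cases}2&\text{if $n$ is exceptional,}\\1&\text{if $n$ is not exceptional and $\dim\Sel_\Lambda(n)=e$,}\\0&\text{otherwise.}\end{cases}
\]
Define $\widehat\psi$ in the same way, using $\hL$ and $\hat e$. If $\psi(n)=0$, then $\dim\Sel_\Lambda(n)\ge e+2$ by parity. Thus, in all three cases,
\[
\psi(n)\ge\frac{2^{e+2}-\#\Sel_\Lambda(n)}{3\cdot2^e}=\alpha_e-\frac{\#\Sel_\Lambda(n)-3}{3\cdot2^e}.
\]
The corresponding inequality holds for $\widehat\psi$.

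Let $g_T(d)=\psi(4d)-\alpha_e$ where this is defined and $|d|\le5T^2$. Let $f_T(b)=\widehat\psi(2b)$ where this is defined and $|b|\le T^2$. Extend both functions by zero. Theorem~\ref{thm:count}, applied to the residue classes contained in $4d_0+4m\Z$, shows that $g_T$ satisfies the hypothesis of Lemma~\ref{lem:weyl}. Using that lemma, and then the analogue of \eqref{eq:cellavg} for $\hL$, we find that
\[
\sum_{\cC(T)}\widehat\psi(2b)\,\psi(4d)\ge\alpha_e\sum_{\cC(T)}\widehat\psi(2b)-o(T^3)\ge\alpha_e\alpha_{\hat e}\,\#\cC(T)-o(T^3).
\]

Now sum over the cells of type $(e,\hat e)$. By Proposition~\ref{prop:unif} and \eqref{eq:exc}, the irregular pairs and the pairs with $4d$ or $2b$ exceptional contribute $O(T^3z^{-1/3})+o(T^3)$. By \eqref{eq:same}, any other pair contributes $1$ if its Selmer ranks are $(e,\hat e)$, and $0$ if not. The theorem now follows from Proposition~\ref{prop:types} and \eqref{eq:cells}.
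\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
The exact sequence $\Sel_\lambda(P)\to\Sel_2(P)\to\Sel_\hl(\hP)$ gives
\begin{equation}\label{eq:rankbound}
\rk P(\Q)\le\corank\Sel_{2^\infty}(P)\le\dim\Sel_2(P)\le\dim\Sel_\lambda(P)+\dim\Sel_\hl(\hP).
\end{equation}
So \eqref{eq:zero} follows from the case $(e,\hat e)=(0,0)$ of Theorem~\ref{thm:joint}.

The cases $(1,0)$ and $(0,1)$ together have lower density at least $2\cdot\frac{22}{243}\cdot\frac13\cdot\frac56=\frac{110}{2187}$. After discarding a set of density zero, we may assume that neither $16d$ nor $8b$ is a cube, so that $P(\Q)[2]=\hP(\Q)[2]=0$. The corank is at most $1$ by \eqref{eq:rankbound}. Suppose that it is $0$.

Then the $2^\infty$-Selmer groups of $P$ and $\hP$ are the finite groups $D=\Sha(P)[2^\infty]$ and $\widehat D=\Sha(\hP)[2^\infty]$. These are dual under the Cassels--Tate pairing, and so have the same order. Since $\lambda$ comes from a line bundle over $\Q$, the pairing $\langle x,\lambda x'\rangle$ on $D$ is alternating, by a theorem of Tate (see \cite{PS}). Its kernel is $D[\lambda]=\Sel_\lambda(P)$. Hence $\#D/\#\Sel_\lambda(P)$ is a square, and likewise $\#\widehat D/\#\Sel_\hl(\hP)$ is a square. It follows that $e\equiv\hat e\pmod2$, a contradiction. This proves \eqref{eq:one}.
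\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We have $r\le\frac23(2^r-1)$ for even $r\ge0$, and $r\le\frac13(2^r+1)$ for odd $r\ge1$. Each inequality holds for all integers $r\ge0$ after adding $1/3$ to its right side. On each cell, apply the inequality for the parity $e$ to $r=\dim\Sel_\Lambda(4d)$. By \eqref{eq:cellavg}, the right side has average $4/3$ in either case. The extra $1/3$ is needed only for pairs counted in \eqref{eq:exc}, and the irregular pairs are controlled by Proposition~\ref{prop:unif}. So $\dim\Sel_\lambda(P)$ has average at most $4/3$. The same holds for $\dim\Sel_\hl(\hP)$, and \eqref{eq:rankbound} gives the bound $8/3$.

For the Jacobian, recall that $E[2]\simeq M_{4d}$. The proofs of Proposition~\ref{prop:modules} and Lemma~\ref{lem:constant} show that the Kummer images of $E$ are Lagrangian and locally constant. They equal $K_p(4d)$ if $p\ge5$ and $p^3\nmid d$, since then either \eqref{eq:vanish} applies or $E$ has good reduction. These are the only properties of $\Lambda_p$ used above, so $\dim\Sel_2(E)$ also has average at most $4/3$. Finally, $\Jac(C_{a,b})$ is isogenous to $P\times E$.
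\end{proof}

\section{Higher-dimensional examples: towers of double covers}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Write the curve as $Z\colon h(y)=f(x)$, where $f$ has odd degree $n$, and put $A=\Jac(Z)$. In this proof, implied constants depend on $h$ and $n$. The critical values $v$ of $h$ lie in $\Z[1/2]$, and $Z$ is smooth exactly when each $f-v$ is separable. Let $m_v$ be the number of zeros of $h'$ above $v$, counted with multiplicity. Let $N_v$ be the $2$-torsion of the Jacobian of $y^2=f(x)-v$.

\medskip
\emph{Step 1: the module $A[2]$ has a filtration in which each $N_v$ occurs $m_v$ times.} Let $Z_j$ be the curve $(q_1\circ\cdots\circ q_j)(y)=f(x)$, so that $Z_0$ has genus $0$. Let $t_j$ be the critical value of $q_j$, and put $v_j=(q_1\circ\cdots\circ q_{j-1})(t_j)$. The double cover $Z_j\to Z_{j-1}$ is branched at infinity and at the $n$ points $(x,t_j)$ with $f(x)=v_j$.

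By \cite[\S3]{Mu}, the module $\Jac(Z_j)[2]$ has a canonical filtration with three quotients. Two of them are $\Jac(Z_{j-1})[2]$. The third is the group of even subsets of the branch locus modulo complements, which is $N_{v_j}$. So the index $j$ contributes $2^{k-j}$ copies of $N_{v_j}$ to $A[2]$. By the chain rule, it also contributes $2^{k-j}$ zeros of $h'$ above $v_j$.

\medskip
\emph{Step 2: on average, only boundedly many primes need to be excluded.} Put $D_v=c-v$ in case (a), and $D_v=\mathrm{Disc}(f-v)$ in case (b). The $D_v$ are pairwise non-proportional irreducible polynomials in the parameters, so $D=\prod_vD_v$ is a squarefree polynomial. Call $p$ \emph{clean} if it is sufficiently large in terms of $h$ and $n$, and $p^2\nmid D$.

Consider the curves of height at most $X$. For large $p\le X^{1/2}$, the proportion with $p^2\mid D$ is $O(p^{-2})$. Also, a nonzero value of $D$ has $O(1)$ prime factors greater than $X^{1/2}$. So the number $\nu$ of primes that are not clean has bounded average.

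\medskip
\emph{Step 3: at a clean prime, taking inertia invariants is exact on the filtration.} We claim that
\begin{equation}\label{eq:squeeze}
\dim V(A)^I\ge\sum_vm_v\dim N_v^I.
\end{equation}
If $p\nmid D$, then $A$ has good reduction and this is clear. Otherwise, $p$ divides exactly one $D_v$, and it does so exactly once. Put $\gamma=2$ in case (a) and $\gamma=1$ in case (b). Then $N_v^I$ has codimension $\gamma$ in $N_v$, and the other modules are unramified. So the right side of \eqref{eq:squeeze} is $2\dim A-\gamma m_v$.

The reduction of $Z$ has one singularity for each critical point $\tau$ of $h$ above $v$. It has the form $u^{\gamma+1}=w^{e_\tau}$, where $e_\tau$ is the ramification index of $h$ at $\tau$. Since $\sum_\tau(e_\tau-1)=m_v$, Lemma~\ref{lem:inertia} proves \eqref{eq:squeeze}.

On the other hand, we always have $\dim V(A)^I\le\dim A[2]^I\le\sum_vm_v\dim N_v^I$. So equality holds throughout. By Lemma~\ref{lem:unram}, the Kummer image of $A(\Q_p)$ is unramified. Moreover, for each step $0\to W'\to W\to N_v\to0$ of the filtration, the map $W^I\to N_v^I$ is surjective. Equivalently, $H^1(I,W')\to H^1(I,W)$ is injective.

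\medskip
\emph{Step 4: the rank bound.} Let $U(W)\subset H^1(\Q,W)$ be the group of classes that are unramified at all clean primes. By Step 3, we have $\Sel_2(A)\subset U(A[2])$, and each sequence $U(W')\to U(W)\to U(N_v)$ is exact. Hence
\[
\rk A(\Q)\le\sum_vm_v\dim U(N_v).
\]
Put $A_v=E_{2(c-v)}$ in case (a), and let $A_v$ be the Jacobian of $y^2=f(x)-v$ in case (b). Then $A_v[2]\simeq N_v$. The Kummer image of $A_v$ at a clean prime is the unramified subgroup, by Section~\ref{sec:local} in case (a) and by Step 3 applied to $y^2+v$ in case (b). Each local cohomology group has bounded size, so
\[
\dim U(N_v)\le\dim\Sel_2(A_v)+O(1+\nu).
\]
After a fixed rescaling by a power of $2$, the varieties $A_v$ are given by distinct integral equations of height $O(X)$. So $\#\Sel_2(A_v)$ has bounded average, by (iv) in case (a) and by the theorem of \cite{BS1,BG} that the average size is $3$ in case (b). That theorem counts minimal equations, but summing over their rescalings multiplies the bound only by a convergent series. Together with Step 2, this proves the theorem.
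\end{proof}

\end{document}
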